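# The Chebyshev–Frobenius homomorphism for every semisimple group and every 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Chebyshev–Frobenius homomorphism of stated skein modules for every semisimple group, every root of unity and every marked 3-manifold, including closed manifolds. It commutes with splitting and is given on knots by threading. The main step is a natural retraction from the skein module of all quantum group modules onto the skein module of tilting modules. For $SL_n$ at roots of unity of order coprime to $2n$, we also prove injectivity for closed surfaces.

## 1. Introduction

### Previous results

Let $\omega$ be a root of unity and $N=\operatorname{ord}(\omega^8)$. Extending work of Bonahon and Wong [BW], Bloomquist and Lê [BL] constructed a map from the stated Kauffman bracket skein module of a marked 3-manifold at $\omega^{N^2}$ to the one at $\omega$. It threads knots by the Chebyshev polynomial $T_N$, replaces arcs by $N$ parallel copies, and commutes with splitting. This is the case $G=SL_2$. The best extensions known to me are the following.

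* For $SL_3$, Higgins [Hi] constructed the map for all 3-manifolds at suitable roots of unity.
* For $SL_n$, Kim, Lê and Wang [KLW], extending [Wa], constructed it over $\mathbb C$ when *every component of the manifold carries a marking*. They proved the threading formula conjectured by Bonahon and Higgins [BH] in that setting, assuming $[n]_q!\ne0$. For surfaces without boundary they obtain a map on a quotient, the projected skein algebra.
* For $PGL_2$, the map was constructed for the torus and the three-punctured sphere [HS+]. For $G_2$ and $Sp_{2n}$, transparent threadings are known [G2, TC].

For general $G$ there is a Frobenius map for quantum character varieties [GaJS], which are built from *all* quantum group modules. Webs, however, describe only *tilting* modules, and Frobenius pullbacks are generally not tilting. We remove this obstacle.

### New results

Full definitions are in §2. Let $G$ be a connected semisimple group with character lattice $X$, root lattice $Q$, Weyl group $W$ and integral invariant form $b$. Let $R$ be a Noetherian domain and $\zeta\in R^\times$.

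Write $U$ for the quantum group at $\zeta$, $\mathcal O$ for its coordinate ring, and $\mathscr S(M,\mathcal N)$ for the stated skein module of its tilting modules. For a framed oriented knot $K$, let $K^{[f]}$ be its threading by $f\in\mathbb Z[X]^W$. A superscript $\sharp$ denotes the corresponding objects for Lusztig's Frobenius dual datum, whose character lattice $X^\sharp$ is contained in $X$.

**Theorem A.** *Let $\zeta$ be any complex root of unity and $R$ a Noetherian domain with a ring homomorphism $\mathbb Z[\zeta]\to R$. There is a unique family of $R$-linear maps*
$$\Phi:\mathscr S^\sharp(M,\mathcal N)\longrightarrow\mathscr S(M,\mathcal N),$$
*defined for all marked 3-manifolds ($\mathcal N$ may be empty), that commutes with embeddings and disjoint unions and equals the dual Frobenius map $\mathcal O^\sharp\to\mathcal O$ on the ball with two markings. It has the following properties.*

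1. *It commutes with splitting along discs. For thickened surfaces it is an algebra homomorphism.*
2. *It sends a knot $K$ coloured by $V$ to $K^{[\operatorname{ch}V]}$, where $\operatorname{ch}V\in\mathbb Z[X^\sharp]^W\subset\mathbb Z[X]^W$.*
3. *It is injective for every handlebody, marked or not, and hence for every connected non-closed surface of finite type.*
4. *Let $\Gamma,\Gamma'$ be disjoint graphs for the source and target theories. Suppose an edge of $\Gamma$ with weights in $\lambda+Q^\sharp$ crosses an edge of $\Gamma'$ with weights in $\mu+Q$. Changing this crossing from negative to positive multiplies $\Phi(\Gamma)\cup\Gamma'$ by $\zeta^{2b(\lambda,\mu)}$.*
5. *Let $R=\mathbb C$. Threading by $f=\sum f_\lambda e^\lambda\in\mathbb C[X]^W$ is transparent if and only if $\zeta^{2b(\lambda,\mu)}=1$ whenever $f_\lambda\neq0$ and $\mu\in X$. All such threadings lie in the image of $\Phi$.*

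In (4), $\Phi(\Gamma)$ is computed in a regular neighbourhood of $\Gamma$. In (5), *transparent* means that the threaded knot may pass through any other graph.

Let $\widetilde{\mathscr S}$ be the skein module in which non-tilting colours are also allowed, and let $\iota:\mathscr S\to\widetilde{\mathscr S}$ be the obvious map.

**Theorem B.** *Let $R$ be a Noetherian domain and $\zeta$ any unit.*

1. *For an unmarked handlebody $H$ of genus $g$, adding a marking identifies $\mathscr S(H)$ with the invariants $(\mathcal O^{\otimes g})^U$.*
2. *There are maps $\chi:\widetilde{\mathscr S}(M,\mathcal N)\to\mathscr S(M,\mathcal N)$ with $\chi\iota=\mathrm{id}$ that commute with embeddings, disjoint unions and splitting. They send a knot $K$ coloured by $V$ to $K^{[\operatorname{ch}V]}$.*

Now let $G=SL_n$. Write $\mathscr S_{\zeta,\sigma}$ for the skein module of Cautis–Kamnitzer–Morrison webs [CKM] at $q^{1/n}=\zeta$. Here $\sigma\in\{1,\sigma_0\}$ records the sign convention: $1$ is that of [CKM], and $\sigma_0(\lambda)=(-1)^{(\lambda,2\rho)}$ is that of the Kauffman bracket and [KLW]. Let $P_{N,k}$ be the polynomial expressing $e_k(x_1^N,\dots,x_n^N)$ in the elementary symmetric polynomials $e_1,\dots,e_{n-1}$ when $x_1\cdots x_n=1$.

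**Theorem C.** *Let $\zeta$ and $R$ be as in Theorem A. Put $q=\zeta^n$, $N=\operatorname{ord}(q^2)$, $\eta=\zeta^{N^2}$ and $\sigma^\sharp=\sigma^N\sigma_0^{N-1}$.*

1. *For every marked 3-manifold, closed ones included, Theorem A gives a map $\Phi:\mathscr S_{\eta,\sigma^\sharp}(M,\mathcal N)\to\mathscr S_{\zeta,\sigma}(M,\mathcal N)$. It threads each knot of weight $k$ by $P_{N,k}$, and replaces each arc with standard basis states by $N$ parallel copies.*
2. *Suppose $R=\mathbb C$, $\sigma=1$, and the order of $\zeta$ is coprime to $2n$. For every connected oriented surface of finite type, closed ones included, $\Phi$ embeds the coordinate ring of the $SL_n$-character scheme in the centre of the skein algebra.*

For $n=2$, $\sigma=\sigma_0$ and $\zeta=\omega^2$, Theorem C(1) is the main theorem of [BL], up to the usual change of conventions at endpoints (see [Ha]). For general $n$ and webs in the sense of [CKM], it removes both the marking hypothesis and the hypothesis $[n]_q!\ne0$. When $R=\mathbb C$ and $[n]_q!\ne0$, these skein modules agree with Sikora's [Po], which are the ones used in [KLW]. Theorem B(1) then shows that the projected skein algebra of a punctured surface is the whole skein algebra.

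We do not claim injectivity for closed surfaces beyond Theorem C(2). The $PGL_2$ map for the torus can fail to be injective [HS+].

**Sources of ideas.** Theorem B(1) is known in the semisimple case of generic $q$ (see [Co]). Computing matrix invariants with tilting modules goes back to Donkin [Don]. The reduction to neighbourhoods of graphs follows [BL], and the use of module traces to identify threadings follows [KLW].

## 2. Definitions and quoted results

### 2.1 Quantum groups

Let $\alpha_i$ be the simple roots and $2\rho$ the sum of the positive roots. Fix a positive definite $W$-invariant symmetric form $b:X\times X\to\mathbb Z$ with all $b(\alpha_i,\alpha_i)$ even, and a character $\sigma:X/Q\to\{\pm1\}$. Let $U$ be Lusztig's modified divided-power quantum group over $R$ for the Cartan datum $i\cdot j=b(\alpha_i,\alpha_j)$, specialized at $v=\zeta$ [Lu].

A *lattice* is a unital $U$-module that is finitely generated and projective over $R$. Lattices form a ribbon category $\mathcal C$ with unit $\mathbf 1=R$. The pivotal structure acts on the weight space $V_\lambda$ by $\sigma(\lambda)\zeta^{b(2\rho,\lambda)}$. The braiding is the composite of the flip, the scalar $\zeta^{b(\lambda,\mu)}$ on $V_\lambda\otimes Y_\mu$, and the quasi-$R$-matrix
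$$\Xi=\prod_{\beta>0}\ \sum_{k\ge0}u_{\beta,k}\prod_{j=1}^k\bigl(\zeta^{j\,b(\beta,\beta)}-1\bigr)\,E_\beta^{(k)}\otimes F_\beta^{(k)}.\tag{1}$$
Here the $u_{\beta,k}$ are units and $u_{\beta,0}=1$.

A lattice is *Weyl-filtered* if it has a finite filtration with quotients $\Delta(\lambda)\otimes_RP$, where $\Delta(\lambda)$ is a Weyl module and $P$ is a projective $R$-module. A lattice $T$ is *tilting* if $T$ and $T^*$ are Weyl-filtered. We use the following standard facts.

**(F1)** For each finite saturated set $\pi$ of dominant weights, $U$ has a quotient $S_\pi$, the generalized $q$-Schur algebra. It is free of finite rank over $R$, commutes with base change, and is split quasi-hereditary with standard modules $\Delta(\lambda)$, $\lambda\in\pi$. A lattice is an $S_\pi$-module exactly when its weights lie in $W\pi$. See [Lu, Ch. 29] and [Dot].

**(F2)** Tensor products of Weyl-filtered lattices are Weyl-filtered [Lu, Ch. 27]. Thus the tilting lattices form a full ribbon subcategory $\mathcal T\subset\mathcal C$.

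**(F3)** Over $S_\pi$, a Weyl-filtered lattice $V$ has finite projective dimension. If $T$ is tilting, then $\operatorname{Ext}^{>0}(V,T)=0$, and $\operatorname{Hom}(V,T)$ is $R$-projective and commutes with base change. For each $\lambda\in\pi$ there is a tilting lattice $T(\lambda)$ with highest weight $\lambda$ of multiplicity one. Every tilting $S_\pi$-lattice is a summand of a finite sum of these. See [Ro, §4].

**(F4)** Let $S$ be quasi-hereditary over a field. Let $T$ be a tilting module containing every indecomposable tilting module as a summand, and put $E=\operatorname{End}_S(T)$. Then $\operatorname{End}_E(T)=S$ and $\operatorname{Ext}_E^{>0}(T,T)=0$ [Ri].

### 2.2 The Frobenius functor

Let $\zeta$ be a complex root of unity, and let $\ell_\beta$ be the order of $\zeta^{b(\beta,\beta)}$ in $\mathbb C$. The dual datum [Lu, 2.2.4–2.2.5] has roots $\ell_\beta\beta$, root lattice $Q^\sharp=\bigoplus_i\mathbb Z\ell_{\alpha_i}\alpha_i$, and character lattice
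$$X^\sharp=\{\lambda\in X:\ \ell_{\alpha_i}\mid\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\}.$$
We keep $b$ and $\zeta$, and put $\sigma^\sharp(\lambda)=\sigma(\lambda)\zeta^{b(2\rho-2\rho^\sharp,\lambda)}$.

This is a sign, since $\zeta^{2b(\beta,\lambda)}=1$ for roots $\beta$ and $\lambda\in X^\sharp$. It is trivial on $Q^\sharp$, by the identity $b(2\rho,\alpha_i)=b(\alpha_i,\alpha_i)$ and its analogue for the dual datum. So §2.1 defines $U^\sharp$, $\mathcal C^\sharp$ and $\mathcal T^\sharp$.

**(F5)** There is a surjective homomorphism $\mathrm{Fr}:U\to U^\sharp$ compatible with coproducts. It sends $E_i^{(k)}1_\lambda$ to $E_i^{(k/\ell_{\alpha_i})}1_\lambda$ if $\ell_{\alpha_i}\mid k$ and $\lambda\in X^\sharp$, and to $0$ otherwise. The same holds for $F_i$.

This is [Lu, 35.1.9–35.1.10]. For the few small orders in non-simply-laced types excluded there, see [Le, Ne]. The formula preserves the integral forms, so existence over $\mathbb C$ gives existence over $\mathbb Z[\zeta]$, and hence over $R$.

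**Lemma 1.** *The pullback $\mathrm{Fr}^*:\mathcal C^\sharp\to\mathcal C$ is a ribbon functor. The operator $\Xi$ is the identity on $V\otimes Y$ if either factor is a pullback.*

*Proof.* The terms of (1) with $k\ge\ell_\beta$ have coefficient zero. If $0<k<\ell_\beta$, then $k\beta\notin Q^\sharp$, because $Q^\sharp$ is $W$-stable and $\beta$ is conjugate to a simple root. Hence $E_\beta^{(k)}$ and $F_\beta^{(k)}$ kill every pullback. This proves the second claim.

Formula (1) also gives $\Xi^\sharp=1$, so $\mathrm{Fr}^*$ is braided. It preserves the pivotal structure by the definition of $\sigma^\sharp$. ∎

### 2.3 Stated skein modules

A *marked 3-manifold* $(M,\mathcal N)$ is an oriented 3-manifold with finitely many oriented open intervals in $\partial M$, called markings, whose closures are disjoint. Let $\mathcal A$ be $\mathcal T$ or $\mathcal C$.

An *$\mathcal A$-graph* is an $\mathcal A$-coloured ribbon graph with coupons in $M$, whose free band ends lie in $\mathcal N$ with their boundary orientation. The ends on a marking $a$, read in order, give a tensor product $Y_a$ of colours and their duals. The graph carries a *state* $y_a\in Y_a$ at each marking.

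The module $\mathscr S_{\mathcal A}(M,\mathcal N)$ is spanned by isotopy classes of $\mathcal A$-graphs, modulo multilinearity in coupons and states and two local relations:

* The part of a graph in an interior cube may be replaced by one coupon labelled by its Reshetikhin–Turaev evaluation.
* If the part in a cube adjacent to $a$ evaluates to $f:Y_a\to Y'$, it may be replaced by straight bands with state $f(y_a)$.

We put $\mathscr S=\mathscr S_{\mathcal T}$, $\widetilde{\mathscr S}=\mathscr S_{\mathcal C}$ and $\mathscr S^\sharp=\mathscr S_{\mathcal T^\sharp}$. Disjoint unions give tensor products. Orientation-preserving embeddings that take markings into markings induce linear maps; states are tensored when markings merge.

We use the standard gluing theorem for skein modules, due to Walker (see [GuJS, §2] and [Co]).

**(F6)** Let $M_D$ be obtained by cutting $M$ along a properly embedded disc $D$ disjoint from $\overline{\mathcal N}$. Then $\mathscr S_{\mathcal A}(M,\mathcal N)$ is the coend, over $Y\in\mathcal A$, of the relative skein modules of $M_D$ with ends $Y$ and $Y^*$ on the two copies of $D$.

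In words, the bands crossing $D$ can be fused into one, and the only new relation is sliding a coupon through $D$. The proof is local near $D$ and does not use semisimplicity.

The *splitting map* $\Theta$ puts a marking on each copy of $D$ and gives the cut ends the canonical state $\sum y_i\otimes y^i\in Y\otimes Y^*$. It is well defined by (F6), because this tensor is compatible with sliding coupons.

By (F3), each $f\in\mathbb Z[X]^W$ can be written as $\sum a_j\operatorname{ch}T_j$ with $T_j$ tilting. We define $K^{[f]}=\sum a_jK_{T_j}$, where $K_T$ is $K$ coloured by $T$. Independence of the expression is proved in §4, Step 5. Colouring by a tensor product is the same as taking parallel copies, so this is the usual threading.

## 3. Handlebodies

Consider the coend
$$\mathcal O_{\mathcal A}=\int^{V\in\mathcal A}V\otimes V^*.$$
It is the quotient of $\bigoplus_V V\otimes V^*$ by the relations $fx\otimes\varphi=x\otimes f^*\varphi$ for morphisms $f$. It is a $U$-module. We write $Z^U=\operatorname{Hom}_U(\mathbf 1,Z)\subset Z$.

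**Lemma 2.** *Let $H$ be a handlebody of genus $g$ with $m$ markings. Naturally in $\mathcal A$,*
$$\mathscr S_{\mathcal A}(H,\mathcal N)\cong\mathcal O_{\mathcal A}^{\otimes(g+m-1)}\quad(m\ge1),$$
$$\mathscr S_{\mathcal A}(H)\cong\int^{V_1,\dots,V_g\in\mathcal A}(V_1\otimes V_1^*\otimes\cdots\otimes V_g\otimes V_g^*)^U\quad(m=0).$$
*Adding a marking induces $x\mapsto x\otimes1$ if $m\ge1$. If $m=0$, it induces the map to $\mathcal O_{\mathcal A}^{\otimes g}$ given by the inclusions $Z^U\subset Z$.*

*Proof.* By Reshetikhin–Turaev evaluation, the relative skein module of an unmarked ball with ends $Z$ is $Z^U$, and that of a once-marked ball is $Z$. Adding the marking induces the inclusion.

Cut $H$ along $g$ meridian discs. If $m\geq1$, also cut off a small ball around each marking except the first. Now apply (F6). ∎

For $m\geq 1$, each tensor factor is represented by stated arcs. In particular, unions of arcs span the skein module.

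Let $\mathcal O=\bigcup_\pi S_\pi^*\subset\operatorname{Hom}_R(U,R)$. It is a directed union of free modules, so it is flat over $R$. Taking matrix coefficients defines
$$\varepsilon:\mathcal O_{\mathcal A}\to\mathcal O,\qquad \varepsilon(x\otimes\varphi)(u)=\varphi(ux).$$

For $\mathcal A=\mathcal C$ this is an isomorphism. Indeed, if $V$ is an $S_\pi$-lattice, the morphism $S_\pi\to V$, $s\mapsto sx$, identifies $x\otimes\varphi$ with $1\otimes\varepsilon(x\otimes\varphi)\in S_\pi\otimes S_\pi^*$. We use this isomorphism to regard $\mathcal O$ as a $U$-module.

Fix $\pi$. Put $T=\bigoplus_{\lambda\in\pi}T(\lambda)$ and $E=\operatorname{End}_U(T)$. Let
$$B_k=T\otimes E^{\otimes k}\otimes T^*$$
be the bar complex of the $E$-modules $T$ and $T^*$. Its first differential is $x\otimes e\otimes\varphi\mapsto ex\otimes\varphi-x\otimes e^*\varphi$. Let $U$ act trivially on $E$. By (F2) and (F3), $B_\bullet$ is a complex of tilting lattices.

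**Lemma 3.** *The complex $\cdots\to B_1\to B_0\xrightarrow{\varepsilon}S_\pi^*\to0$ is exact and split over $R$. Consequently $\mathcal O_{\mathcal T}\cong\mathcal O_{\mathcal C}\cong\mathcal O$.*

*Proof.* Let $\kappa$ be the residue field of a maximal ideal of $R$. By (F3), $E_\kappa=\operatorname{End}(T_\kappa)$, and $T_\kappa$ contains every indecomposable tilting $S_{\pi,\kappa}$-module as a summand. The $\kappa$-dual of the reduced complex is
$$0\to S_{\pi,\kappa}\to\operatorname{Hom}_\kappa(T_\kappa,T_\kappa)\to\operatorname{Hom}_\kappa(E_\kappa\otimes T_\kappa,T_\kappa)\to\cdots.$$
Without the term $S_{\pi,\kappa}$, it computes $\operatorname{Ext}^\bullet_{E_\kappa}(T_\kappa,T_\kappa)$. So it is exact by (F4).

By Nakayama's lemma, $\varepsilon$ is surjective, and therefore split over $R$. Its kernel is then finitely generated projective and commutes with reduction. Repeating the argument in each degree proves split exactness.

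Every tilting $S_\pi$-lattice is a summand of a sum of copies of $T$. So the coend of $V\otimes V^*$ over these lattices is $\operatorname{coker}(B_1\to B_0)=S_\pi^*$. Take the direct limit over $\pi$. ∎

The point of the next proof is that this infinite resolution involves only finitely many weights.

**Proof of Theorem B(1).** Put $C_\bullet=B_\bullet^{\otimes g}$. By Lemma 3 and (F2), it is an $R$-split resolution of $Z_{-1}=(S_\pi^*)^{\otimes g}$ by tilting lattices. Break it into short exact sequences of lattices
$$0\to Z_k\to C_k\to Z_{k-1}\to0\qquad(k\ge0).$$

Every weight of every $C_k$ is a weight of $(T\otimes T^*)^{\otimes g}$. Hence all these modules, together with $\mathbf 1=\Delta(0)$, are modules over a single algebra $S'=S_{\pi'}$. By (F3), $\operatorname{Ext}_{S'}^{>0}(\mathbf 1,C_k)=0$, so
$$\operatorname{Ext}^1_{S'}(\mathbf 1,Z_k)\cong\operatorname{Ext}_{S'}^{1+r}(\mathbf 1,Z_{k+r})\qquad\text{for all }r\ge0.$$
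The right side vanishes for large $r$, because $\mathbf 1$ has finite projective dimension. So the short exact sequences remain exact on taking invariants, and
$$C_1^U\to C_0^U\to\bigl((S_\pi^*)^{\otimes g}\bigr)^U\to0$$
is exact.

Since $E$ is $R$-projective, $C_1^U$ is a sum of $g$ copies of $C_0^U\otimes E$. The $i$-th copy imposes the coend relation in the variable $V_i$. Thus the cokernel of $C_1^U\to C_0^U$ is the second coend of Lemma 2, restricted to tilting $S_\pi$-lattices. The direct limit over $\pi$ gives $\mathscr S(H)\cong(\mathcal O^{\otimes g})^U$. ∎

## 4. The retraction: proof of Theorem B(2)

**Step 1: handlebodies.** Let $H$ be a handlebody, possibly marked. Let $H^+$ be $H$ with one additional marking, and let $j_H:\widetilde{\mathscr S}(H)\to\widetilde{\mathscr S}(H^+)$ be the induced map. Put $L(H)=\ker j_H$. It does not depend on the position of the new marking, since any two positions are isotopic.

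If $H$ has a marking, then $\iota$ is an isomorphism and $j_H$ is split injective, by Lemmas 2 and 3. If $H$ is unmarked, then $j_H$ takes values in $(\mathcal O^{\otimes g})^U$ by Lemma 2, and $j_H\iota$ is an isomorphism onto that module by Theorem B(1). In both cases $\iota$ is injective and
$$\widetilde{\mathscr S}(H)=\iota\,\mathscr S(H)\oplus L(H).$$

Let $\chi_H$ be the projection to $\mathscr S(H)$. For a finite disjoint union $H=\bigsqcup H_i$, put $\chi_H=\bigotimes\chi_{H_i}$. Its kernel $L(H)$ is spanned by tensors with some factor in $L(H_i)$.

**Step 2: naturality for unions of handlebodies.** Let $e:H\to H'$ be an embedding of such unions. We claim that $e_*L(H)\subset L(H')$. Since $\iota$ is natural, this gives $\chi_{H'}e_*=e_*\chi_H$.

We may assume $H'$ is connected. Consider a tensor with a factor in $L(H_i)$. We may assume $H_i$ is unmarked, since otherwise $L(H_i)=0$.

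By an isotopy, shrink each component of $e(H)$ to a thin neighbourhood of a graph. The complement is then connected, so it contains an arc from $e(H_i)$ to the new marking of $H'^+$. Adding a neighbourhood of this arc to $e(H_i)$ gives an embedding
$$H_i^+\sqcup\bigsqcup_{k\ne i}H_k\longrightarrow H'^+.$$
Thus $j_{H'}e_*$ factors through $j_{H_i}\otimes\mathrm{id}$, and it kills our tensor. This proves the claim.

**Step 3: arbitrary manifolds.** Let $\Gamma$ be a $\mathcal C$-graph in $(M,\mathcal N)$. A *carrier* of $\Gamma$ is a neighbourhood $H$ of $\Gamma\cup\overline{\mathcal N}$ that is a finite disjoint union of handlebodies. For example, a regular neighbourhood is a carrier. Define $\chi(\Gamma)$ to be the image of $\chi_H(\Gamma)$ in $\mathscr S(M,\mathcal N)$.

Any two carriers contain a common thin regular neighbourhood. By Step 2, $\chi(\Gamma)$ is therefore independent of the carrier. It is invariant under isotopy, since the carrier can be moved along with the graph, and it is multilinear in coupons and states.

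For a local relation supported in a cube, take a regular neighbourhood of the union of $\Gamma\cup\overline{\mathcal N}$ and the cube. This is a carrier for both sides, and the relation holds in it. So $\chi$ is well defined on $\widetilde{\mathscr S}(M,\mathcal N)$.

By construction, $\chi\iota=\mathrm{id}$ and $\chi$ commutes with disjoint unions. An embedding maps a sufficiently thin carrier into a carrier, so $\chi$ commutes with embeddings by Step 2.

**Step 4: splitting.** Let $\Gamma$ be transverse to the disc $D$. A regular neighbourhood of $\Gamma\cup\overline{\mathcal N}\cup D$ is a carrier. By naturality and compatibility with disjoint unions, we may replace $M$ by the component $H$ of this carrier that contains $D$.

The cut manifold $H_D$ consists of one or two handlebodies, each with a marking. So the map $j$ that adds a further marking to $H_D$ is injective. For $x\in L(H)$ we have $j\Theta x=\Theta j_Hx=0$, and hence $\Theta x=0$.

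Thus $\chi\Theta$ and $\Theta\chi$ both vanish on $L(H)$. They agree on $\iota\,\mathscr S(H)$, because $\iota$ commutes with $\Theta$. So they are equal.

**Step 5: knots.** By naturality we may take $K$ to be the core of a solid torus $H$. In Lemma 2, $K_V$ is represented by the canonical tensor $\sum x_i\otimes x^i\in(V\otimes V^*)^U$. So $j_H(K_V)\in\mathcal O$ is the function $\operatorname{tr}_V:u\mapsto\operatorname{tr}(u|_V)$.

Over the fraction field of $R$, traces are additive over composition factors, and the characters of the simple modules are linearly independent in $\mathbb Z[X]$. Hence
$$\operatorname{ch}V=\sum a_j\operatorname{ch}T_j\quad\Longrightarrow\quad\operatorname{tr}_V=\sum a_j\operatorname{tr}_{T_j}.$$
So $K_V-\sum a_jK_{T_j}\in L(H)$, which gives $\chi(K_V)=\sum a_jK_{T_j}$. The case $V=0$ shows that $K^{[f]}$ is well defined. ∎

## 5. Proof of Theorem A

By Lemma 1, applying $\mathrm{Fr}^*$ to colours and coupons, and keeping the states, respects the skein relations. Define
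$$\Phi:\ \mathscr S^\sharp(M,\mathcal N)\xrightarrow{\ \mathrm{Fr}^*\ }\widetilde{\mathscr S}(M,\mathcal N)\xrightarrow{\ \chi\ }\mathscr S(M,\mathcal N).$$

**Properties (1) and (2).** Both arrows commute with embeddings, disjoint unions and splitting. The product of a skein algebra is induced by an embedding of two copies of the thickened surface, so (1) follows. Pullback preserves characters, so (2) follows from Theorem B(2).

**Property (3).** On a handlebody with $m\ge1$ markings, $\chi=\iota^{-1}$. By Lemmas 2 and 3, $\Phi$ is the $(g+m-1)$-th tensor power of
$$\mathcal O^\sharp\to\mathcal O,\qquad h\mapsto h\circ\mathrm{Fr}.$$
In particular it has the required value on the twice-marked ball.

This map is injective because $\mathrm{Fr}$ is surjective. Its tensor powers are injective because both modules are flat. For an unmarked handlebody, Theorem B(1) shows that $\Phi$ is a restriction of the map for $m=1$.

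**Uniqueness.** The stated conditions determine $\Phi$ on unions of arcs, and hence on handlebodies with a marking. By Theorem B(1) they determine it on unmarked handlebodies. Every graph has a carrier, so they determine it everywhere.

**Property (4).** By Lemma 1, the double braiding on $\mathrm{Fr}^*V\otimes Y$ acts on $V_\lambda\otimes Y_\mu$ by $\zeta^{2b(\lambda,\mu)}$. Since
$$2b(\alpha_i,\nu)=b(\alpha_i,\alpha_i)\langle\nu,\alpha_i^\vee\rangle,$$
this scalar depends only on $\lambda\bmod Q^\sharp$ and $\mu\bmod Q$. So the crossing-change formula holds for $\mathrm{Fr}^*\Gamma\cup\Gamma'$ in $\widetilde{\mathscr S}$. Applying $\chi$ in disjoint neighbourhoods of the two graphs gives $\chi(\mathrm{Fr}^*\Gamma\cup\Gamma')=\Phi(\Gamma)\cup\Gamma'$, which proves (4).

**Property (5).** Put
$$X^0=\{\lambda\in X:\zeta^{2b(\lambda,\mu)}=1\text{ for all }\mu\in X\}.$$
The identity displayed above gives $Q^\sharp\subset X^0\subset X^\sharp$. So any $f\in\mathbb C[X^0]^W$ is a combination of characters of indecomposable tilting $U^\sharp$-modules with weights in $X^0$. By (2) and (4), its threading lies in the image of $\Phi$ and is transparent.

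Conversely, suppose threading by $f$ is transparent. Fix $\lambda,\mu\in X$ and a tilting module $Y$ with $Y_\mu\ne0$. Let $\alpha,\beta$ be simple curves meeting once on a one-holed torus. Then $\alpha^{[f]}$ commutes with $\beta_Y$.

Split along the two discs dual to these curves. This gives a ball with four markings, containing two arcs that cross once. Its skein module is graded by the weight of the state at each marking. Take the component in which the states at the ends of $\alpha$ have weights $\lambda,-\lambda$ and those at the ends of $\beta$ have weights $\mu,-\mu$. Then merge the four markings into one, so that the skein module becomes $\mathbb C$.

The terms of $\Xi^{\pm1}-1$ change the weight of each tensor factor, so they contribute zero. The two products therefore evaluate to
$$u\,f_\lambda\dim(Y_\mu)\,\zeta^{b(\lambda,\mu)}\qquad\text{and}\qquad u\,f_\lambda\dim(Y_\mu)\,\zeta^{-b(\lambda,\mu)},$$
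where $u\ne0$ is a pivotal factor depending only on $\lambda$ and $\mu$. So $f_\lambda\ne0$ forces $\zeta^{2b(\lambda,\mu)}=1$. ∎

## 6. Webs: proof of Theorem C(1)

Take $G=SL_n$ and $b=n(\ ,\ )$, where roots have $(\alpha,\alpha)=2$. Then all $\ell_\beta$ equal $N$, and $X^\sharp=NX$. Under $\lambda\mapsto N\lambda$, the dual datum is that of $SL_n$ at the parameter $\eta$. Since $q^{N(N-1)}=(-1)^{N-1}$,
$$\sigma^\sharp(N\lambda)=\sigma(\lambda)^Nq^{N(1-N)(2\rho,\lambda)}=\sigma(\lambda)^N\sigma_0(\lambda)^{N-1}.$$

**Webs and tilting modules.** Elias [El] proved, over $\mathbb Z[q^{\pm1}]$, that the web category of [CKM] is equivalent to the full monoidal subcategory generated by the quantum exterior powers $V_k=\Delta(\varpi_k)$. These modules are tilting, so by (F3) the same holds over $R$. Let $\mathcal W\subset\mathcal T$ be the closure of this subcategory under direct sums and summands.

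We check that $\mathcal W=\mathcal T$. For $\lambda=\sum\lambda_k\varpi_k$, the module $\Delta(\lambda)$ embeds in $\bigotimes_kV_k^{\otimes\lambda_k}$ with Weyl-filtered cokernel. By (F3) and induction on the length of a filtration, every Weyl-filtered lattice embeds in an object of $\mathcal W$ with Weyl-filtered cokernel. For a tilting lattice this embedding splits, again by (F3).

Adjoining sums and summands does not change a skein module: an edge coloured by a sum expands as a sum, and an edge coloured by a summand is an edge carrying an idempotent. So $\mathscr S$ and $\mathscr S^\sharp$ are the web skein modules in the statement.

**Knots.** The character of $\mathrm{Fr}^*V_k^\sharp$ is
$$e_k(x_1^N,\dots,x_n^N)=P_{N,k}(\operatorname{ch}V_1,\dots,\operatorname{ch}V_{n-1}).$$
Theorem A(2) gives the threading formula.

**Arcs.** Let $v_I$, for $k$-element subsets $I\subset\{1,\dots,n\}$, be the standard basis of $V_k$ or $V_k^\sharp$. Let $v_I^*$ be the dual basis. Consider the morphisms
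$$\mathrm{Fr}^*V_k^\sharp\longleftarrow\Delta(N\varpi_k)\longrightarrow V_k^{\otimes N}$$
that preserve highest weight vectors.

The coproduct formula gives $F_i^{(N)}v_I^{\otimes N}=(F_iv_I)^{\otimes N}$. Applying operators $F_i^{(N)}$ to the highest weight vector, we obtain extremal vectors $z_I\in\Delta(N\varpi_k)$ that map to $v_I$ and to $v_I^{\otimes N}$.

The weight space of $z_J$ is $Rz_J$. The pullbacks of $v_J^*$ and $(v_J^*)^{\otimes N}$ are both supported on this weight space and equal $1$ on $z_J$. Hence
$$\varepsilon(v_I\otimes v_J^*)\circ\mathrm{Fr}=\varepsilon\bigl(v_I^{\otimes N}\otimes(v_J^*)^{\otimes N}\bigr).$$
This is the arc formula in the twice-marked ball. Compatibility with embeddings and disjoint unions gives the formula for every tangle. ∎

## 7. Closed surfaces: proof of Theorem C(2)

Here $N=\operatorname{ord}\zeta$, $\eta=1$ and $\sigma^\sharp=1$. The source of $\Phi$ is, naturally in $M$, the coordinate ring of the character scheme
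$$\mathfrak X(M)=\operatorname{Hom}(\pi_1M,SL_n)/\!/SL_n$$
by [Si]. The image is central by Theorem A(4), and non-closed surfaces are covered by Theorem A(3).

Let $\Sigma$ be closed of genus $g$, and put $A=\mathbb C[\mathfrak X(\Sigma)]$. For $g\ge2$, $A$ is a domain [Sim, §11; RBC]. For $g=1$, $A=\mathbb C[\mathbb T\times\mathbb T]^W$, where $\mathbb T$ is a maximal torus [LNY].

Embed $\Sigma\times[0,1]$ as a collar in a handlebody $H$ bounded by $\Sigma$. Naturality and Theorem A(3) give
$$\ker\Phi\subset\mathcal J:=\{f\in A:\ f|_{\mathfrak X(H)}=0\text{ for every such }H\}.$$
We prove that $\mathcal J=0$.

This is clear for $g=0$. For $g=1$, the pairs $(t^r,t^s)$ with $t\in\mathbb T$ and $\gcd(r,s)=1$ extend over solid tori. They are Zariski dense in $\mathbb T\times\mathbb T$, because finitely many distinct characters $(\lambda,\mu)$ have distinct restrictions $r\lambda+s\mu$ for suitable $(r,s)$. From now on let $g\ge2$.

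**Step 1: $\mathcal J$ is stable under twist flows.** Let $\gamma$ be a nonseparating simple closed curve. Choose standard generators $a_i,b_i$ of $\pi_1\Sigma$ with $a_1=\gamma$. By Goldman [Go], the Hamiltonian vector field $D_\gamma$ of $\operatorname{tr}\gamma$ generates, up to normalization, the flow
$$\varrho(b_1)\mapsto\varrho(b_1)\exp\bigl(t\,\varrho(\gamma)_0\bigr).$$
Here the subscript $0$ denotes the traceless part, and the other generators are fixed. In particular, $D_\gamma$ is a derivation of $A$.

Let $f\in\mathcal J$, and let $\varrho$ extend over a handlebody $H$. The ideal $\mathcal J$ is invariant under Dehn twists. So $f$ still vanishes when $\varrho(b_1)$ is multiplied on the right by any power of $\varrho(\gamma)$, and hence by any element of the Zariski closure of $\langle\varrho(\gamma)\rangle$.

If $\gamma\ne1$ in the free group $\pi_1H$, the word map $\varrho\mapsto\varrho(\gamma)$ is dominant [Bo]. For $\varrho$ outside countably many proper subvarieties of $\operatorname{Hom}(\pi_1H,SL_n)$, that closure is therefore a maximal torus. It contains $\exp(t\varrho(\gamma)_0)$, so $D_\gamma f(\varrho)=0$. Such $\varrho$ are dense.

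If $\gamma=1$ in $\pi_1H$, then $\varrho(\gamma)_0=0$. In both cases $D_\gamma f$ vanishes on $\mathfrak X(H)$. Thus $D_\gamma\mathcal J\subset\mathcal J$.

**Step 2: a pair of matrices.** Let $\mathsf J$ be the $n\times n$ all-ones matrix and $h=1+\mathsf J$. Then $h^{-1}=1+u\mathsf J$ with $u=-1/(n+1)$. Let $A_1\in SL_n$ be diagonal with distinct eigenvalues, and put $A_2=hA_1h^{-1}$. The powers of $A_1$ span the same space as the diagonal matrix units $p_i$. Those of $A_2$ span the same space as the $p'_j=hp_jh^{-1}$.

All entries of $h$ are nonzero. So the products $p_ip_j'=h_{ij}E_{ij}h^{-1}$ span $M_n(\mathbb C)$, and therefore so do the products $A_1^rA_2^s$.

Suppose $\sum c_{ij}[p_i,p'_j]=0$, and let $d$ be the diagonal part of $c$. This equation reads
$$(d+c)(1+u\mathsf J)=(1+\mathsf J)(d+uc^{\mathsf T}).$$
So $c-uc^{\mathsf T}$ lies in the $(2n-1)$-dimensional space of matrices with entries of the form $x_i+y_j$. This space is closed under transposition and $u^2\ne1$, so $c$ lies in it too. Hence the commutators $[A_1^r,A_2^s]$ span a space of dimension at least $(n-1)^2$.

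Let $\mathfrak t_i$ be the centralizer of $A_i$ in $M_n(\mathbb C)$. The sum $\mathfrak t_1+\mathfrak t_2$ has dimension $2n-1$ and is orthogonal to these commutators under the trace form. By dimension,
$$\operatorname{span}\{[A_1^r,A_2^s]:r,s\ge0\}^\perp=\mathfrak t_1+\mathfrak t_2.\tag{2}$$

**Step 3: simple curves give local coordinates on $\mathfrak X(H)$.** Write one handlebody $H$ as a boundary connected sum of solid tori with cores $x_1,\dots,x_g$. Define $\varrho(x_i)=A_i$, with $A_1,A_2$ as above and $A_j$ arbitrary for $j\geq3$.

Every power of $x_i$ is represented by a simple curve on the boundary of the $i$-th solid torus. Taking band sums, each nontrivial word
$$x_1^rx_2^s\qquad\text{or}\qquad x_1^rx_2^sx_j\quad(j\ge3)$$
is represented by a simple closed curve on $\Sigma$. These curves are homologically nontrivial, hence nonseparating. We claim that the differentials of their traces span $T_\varrho^*\mathfrak X(H)$.

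Let $(\delta A_i)$ be a tangent vector killed by all these differentials. The eigenvalues of $A_1$ and $A_2$ are then stationary. After subtracting an infinitesimal conjugation, we may assume $\delta A_1=0$ and $\delta A_2=[v,A_2]$. Then
$$0=\delta\operatorname{tr}(A_1^rA_2^s)=\operatorname{tr}\bigl(v[A_2^s,A_1^r]\bigr).$$
By (2), $v=t_1+t_2$ with $t_i\in\mathfrak t_i$. Subtracting the infinitesimal conjugation by $t_1$ gives $\delta A_1=\delta A_2=0$. Finally, $\operatorname{tr}(A_1^rA_2^s\,\delta A_j)=0$ for all $r,s$, so $\delta A_j=0$. This proves the claim.

**Step 4: conclusion.** The representation $\varrho$ is irreducible. Near it, $\mathfrak X(\Sigma)$ is a smooth symplectic variety and $\mathfrak X(H)$ is a submanifold of half the dimension. This submanifold is Lagrangian, because the cup product pairing on its tangent space factors through $H^2(H;\mathbb C)=0$.

By Step 3, there are therefore curves $\gamma_1,\dots,\gamma_k$ whose vector fields $D_{\gamma_i}$ span a complement to $T_\varrho\mathfrak X(H)$. Let $\phi^i_t$ be their flows. The map
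$$(t_1,\dots,t_k,x)\longmapsto\phi^1_{t_1}\cdots\phi^k_{t_k}(x),\qquad x\in\mathfrak X(H),$$
is a holomorphic submersion at $(0,\varrho)$.

Compose it with $f\in\mathcal J$. Each Taylor coefficient in $t$ is a multiple of an iterated derivative $D_{\gamma_{i_1}}\cdots D_{\gamma_{i_r}}f$, restricted to $\mathfrak X(H)$. These all vanish by Step 1. So $f$ vanishes on an analytic neighbourhood of $\varrho$. Since $A$ is a domain, $f=0$. ∎
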